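# The graded determinant and Berezinian by row operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covolo, Ovsienko and Poncin constructed a determinant and a Berezinian for matrices over a $(\mathbb Z_2)^n$-graded commutative algebra. We give a short direct proof of their theorems. It needs no quasideterminants, exterior algebra or cocycle twist, and it does not assume the classical product theorems for $\det$ or $\operatorname{Ber}$. We also show that the uniqueness clause for the determinant fails if it is read literally over one fixed algebra, and we prove the correct versions.

## 1. Statements and background

Let $K$ be a field of characteristic $0$, and let $\Gamma=(\mathbb Z_2)^n$ carry its standard scalar product. Let $A=\bigoplus_{\gamma\in\Gamma}A^\gamma$ be a graded associative unital $K$-algebra with
$$ab=(-1)^{\langle\alpha,\beta\rangle}ba\qquad(a\in A^\alpha,\ b\in A^\beta).$$
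A degree $\gamma$ is *even* or *odd* according as $\langle\gamma,\gamma\rangle$ is $0$ or $1$. Parity is additive. Apart from checks of nilpotence, we use only two consequences of the sign rule.

* **(F1)** $A^0$ is central.
* **(F2)** Two elements of the same degree commute if that degree is even, and anticommute if it is odd. In particular, odd homogeneous elements square to zero.

For a list of *weights* $w=(w_1,\dots,w_N)\in\Gamma^N$, the ring of degree-zero matrices is
$$M(w)=\{X=(x_{ij}) : x_{ij}\in A^{w_i+w_j}\}.$$
Let $GL(w)$ be its group of units. Call $w$ *pure* if all its weights have the same parity, so that all matrix entries are even.

In the two theorems, as in [COP], equal weights are listed consecutively and even weights come first. In Theorem A, blocks correspond to sets of equal weights.

**Theorem A** ([COP, Theorem 2]). *Let $w$ be pure. There is a unique map $D:M(w)\to A^0$ with the following properties.*

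* **(A1)** $D(XY)=D(X)D(Y)$.
* **(A2)** *If $X$ is block-diagonal, $D(X)$ is the product of the ordinary determinants of its blocks.*
* **(A3)** *If $X$ is upper or lower block-unitriangular, $D(X)=1$.*
* **(A4)** *$D$ is $A^0$-linear in each row and each column, and is a polynomial in the entries.*

For general $w$, split matrices by parity as $X=\begin{pmatrix}P&Q\\R&S\end{pmatrix}$. The blocks $P$ and $S$ have pure weight lists, and the entries of $Q$ and $R$ are odd.

**Theorem B** ([COP, Theorem 3]). *There is a unique group homomorphism $B:GL(w)\to(A^0)^\times$ such that*
$$B\begin{pmatrix}P&0\\0&S\end{pmatrix}=D(P)D(S)^{-1},\qquad B\begin{pmatrix}I&Q\\0&I\end{pmatrix}=B\begin{pmatrix}I&0\\R&I\end{pmatrix}=1 .$$

In [COP], uniqueness of $D$ is asserted from (A1)–(A3) alone. The argument given there is formal, in that all required inverses are assumed to exist. The next result says what is true without (A4).

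**Proposition C.** *Let $w$ be pure, and let $f:M(w)\to A^0$ satisfy (A1)–(A3).*

1. *$f(X)=D(X)$ for every invertible $X$.*
2. *$f(X)-D(X)$ is nilpotent for every $X$. Hence $f=D$ if $A^0$ is reduced, as it is for Clifford algebras.*
3. *If such maps $f$ are given for all algebras $A$ and commute with homomorphisms of graded algebras, then $f=D$.*
4. *There is a three-dimensional algebra $A$ admitting such a map $f\neq D$.*

### Previous proofs

* Kobayashi and Nagamachi [KN] introduced a graded determinant and Berezinian in 1984. The determinant is defined through an algebra of auxiliary graded variables; see the account in [H, §3].
* Covolo, Ovsienko and Poncin [COP] rediscovered and characterized both maps. They use quasideterminants, with separate inductions for multiplicativity and polynomiality.
* Covolo [C] obtained the Berezinian from the cohomology of a graded Koszul complex.
* Covolo and Michel [CM] gave the simplest proof I know of. They choose a Nekludova–Scheunert multiplier and twist the product of $A$ so that it becomes supercommutative. They rescale matrix entries compatibly with the new product, and then pull back the classical determinant and Berezinian. They also characterize the determinant on invertible matrices as a natural transformation.

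### What is new

The contributions are the proof in Sections 2 and 3, and the fixed-algebra statements 1, 2 and 4 of Proposition C.

The proof in [CM] consists of a reduction to the classical theorems, followed by an appeal to those theorems. The proof here has no reduction step. For $n=1$ it is a short, complete proof of the classical theorems themselves. The same text works for every $n$, because it only exchanges factors that have the same degree or of which one has degree zero.

The ingredients are old. The cycle expansion (1) has the shape of Moore's quaternionic determinant [A]. Covolo and Michel derive it from their construction, and it also appears for generalized matrix algebras in [W]. Here it is the starting point. Cancellation by splitting and merging cycles is standard in combinatorial matrix theory; see [Z]. The doubling argument (3) and the expression (4) are classical for ordinary matrices and supermatrices, respectively. The reduction to one odd entry in Section 3 is also classical and is used in [COP].

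## 2. Proof of Theorem A

In the construction, $w$ may be any pure list, in any order. For $X\in M(w)$ and a cycle $c=(i_1\,i_2\,\dots\,i_k)$, put
$$x_c=x_{i_1i_2}x_{i_2i_3}\cdots x_{i_ki_1}\in A^0 .$$
The first factor and the product of the others have the same even degree, so they commute by (F2). Thus $x_c$ does not depend on the starting point of the cycle. Define
$$D(X)=\sum_{\sigma\in\mathfrak S_N}\operatorname{sgn}(\sigma)\prod_{c\text{ a cycle of }\sigma}x_c ,\tag{1}$$
counting fixed points as cycles. By (F1), the order of the cycles is irrelevant.

Each term contains exactly one entry from each row and each column. This gives **(A4)**.

Suppose the indices are divided into two sets. A cycle meeting both sets crosses between them in both directions. Hence
$$D\begin{pmatrix}X&*\\0&Y\end{pmatrix}=D\begin{pmatrix}X&0\\ *&Y\end{pmatrix}=D(X)D(Y).\tag{2}$$
When all weights are equal, the entries lie in $A^0$ and (1) is the Leibniz formula. Together with (2), this gives **(A2)** and **(A3)**.

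A *row operation* adds $\lambda\cdot(\text{row }j)$ to row $i$, where $i\ne j$ and $\lambda\in A^{w_i+w_j}$.

**Lemma.** *Row operations do not change $D$.*

*Proof.* By additivity in row $i$, it suffices to show that $D(Z)=0$ when $z_{ik}=\lambda z_{jk}$ for all $k$.

Pair each permutation $\sigma$ with $\sigma\circ(i\,j)$. One member of the pair has two cycles
$$(i\ a_1\dots a_p)\,(j\ b_1\dots b_q),\qquad p,q\ge0 .$$
The other has the single cycle $(i\ b_1\dots b_q\ j\ a_1\dots a_p)$ in their place. Their remaining cycles agree, and their signs are opposite. Put
$$u=z_{ja_1}\cdots z_{a_pi},\qquad v=z_{jb_1}\cdots z_{b_qj},$$
where $u=z_{ji}$ if $p=0$ and $v=z_{jj}$ if $q=0$. The two cycles contribute $\lambda uv$, and the single cycle contributes $\lambda vu$. These are equal because $v\in A^0$ is central. So the terms cancel in pairs. ∎

**Multiplicativity.** Work with the doubled weight list $(w,w)$, which is again pure. In the first matrix below, add $X-I$ times the second block row to the first. Then add the new first block row to the second:
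$$\begin{pmatrix}X&0\\-I&Y\end{pmatrix}\longrightarrow\begin{pmatrix}I&XY-Y\\-I&Y\end{pmatrix}\longrightarrow\begin{pmatrix}I&XY-Y\\0&XY\end{pmatrix}.\tag{3}$$
Each arrow is a sequence of row operations. The Lemma and (2) give $D(X)D(Y)=D(XY)$, which is **(A1)**.

**Uniqueness.** Let $f$ satisfy (A1)–(A4). A row operation is left multiplication by $I+\lambda E_{ij}$, where $\lambda E_{ij}$ denotes the matrix with the single entry $\lambda$ at $(i,j)$. We have $f(I+\lambda E_{ij})=1$, by (A2) if $w_i=w_j$ and by (A3) otherwise. So $g=f-D$ is linear in each row, is invariant under row operations, and vanishes at $I$.

Let $\mathcal C_k$ be the set of matrices whose first $k$ columns are those of $I$. Then $g$ vanishes on $\mathcal C_N$. Suppose it vanishes on $\mathcal C_k$, and let $X\in\mathcal C_{k-1}$. Row $k$ of $X$ begins with $k-1$ zeros.

If $x_{kk}=1$, subtracting multiples of row $k$ from the other rows takes $X$ into $\mathcal C_k$, so $g(X)=0$. In general, write row $k$ as $r+(x_{kk}-1)e_k$, where $e_k$ is row $k$ of $I$. Both $r$ and $e_k$ begin with $k-1$ zeros followed by $1$, so linearity again gives $g(X)=0$.

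By descending induction, $g$ vanishes on $\mathcal C_0=M(w)$. ∎

By (A1)–(A3), $D$ agrees with the quasideterminant expression of [COP] on every matrix with a block UDL factorization.

## 3. Proof of Theorem B

For $X\in GL(w)$, write
$$X=\begin{pmatrix}P&Q\\R&S\end{pmatrix},\qquad X^{-1}=\begin{pmatrix}P'&Q'\\R'&S'\end{pmatrix},$$
and define
$$B(X)=D(P)\,D(S').\tag{4}$$

**The diagonal blocks are invertible.** A sufficiently long product of entries of $Q,R,Q',R'$ repeats an odd factor. It therefore vanishes, since the factors commute up to sign. So $QR'$ and $Q'R$ are nilpotent, and
$$PP'=I-QR',\qquad P'P=I-Q'R$$
are invertible. Hence $P$ and $P'$ are invertible, and likewise $S$ and $S'$. In particular, $B(X)\in(A^0)^\times$.

**Multiplicativity.** Call $G\in GL(w)$ *good* if $B(GX)=B(G)B(X)$ for all $X\in GL(w)$. Products of good matrices are good.

First let $G=\begin{pmatrix}U&0\\ *&V\end{pmatrix}$. Passing from $X$ to $GX$ replaces $P$ by $UP$ and $S'$ by $S'V^{-1}$. So $G$ is good, and $B(G)=D(U)D(V)^{-1}$.

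Next let $G=\begin{pmatrix}I&T\\0&I\end{pmatrix}$, where $T$ is zero except for one entry $\xi$ at $(i,j)$. Put $H=RP^{-1}$. The relation $R'P+S'R=0$ gives $R'=-S'H$. So passing from $X$ to $GX$ replaces $P$ and $S'$ by
$$P+TR=(I+TH)P,\qquad S'-R'T=S'(I+HT).$$

The matrix $I+TH$ differs from $I$ in only one row, and $I+HT$ in only one column. For both, only the identity permutation contributes to (1). The entry $\eta=h_{ji}$ of $H$ has the same odd degree as $\xi$, so (F2) gives
$$D(I+TH)\,D(I+HT)=(1+\xi\eta)(1+\eta\xi)=1+(\xi\eta+\eta\xi)+\xi\eta^2\xi=1 .$$
Thus $G$ is good and $B(G)=1$. Multiplying such matrices adds their blocks $T$, so the same holds for arbitrary $T$.

Finally, every $X\in GL(w)$ factors as
$$X=\begin{pmatrix}I&QS^{-1}\\0&I\end{pmatrix}\begin{pmatrix}P-QS^{-1}R&0\\0&S\end{pmatrix}\begin{pmatrix}I&0\\S^{-1}R&I\end{pmatrix}.$$
Hence every matrix is good, and $B$ is a homomorphism with the required values.

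**Uniqueness.** The same factorization forces any such homomorphism to be
$$B(X)=D(P-QS^{-1}R)\,D(S)^{-1}.$$
This is also the explicit formula of [COP]. ∎

The Liouville formula follows quickly. The graded trace of $X\in M(w)$ is $\operatorname{\Gamma tr}X=\operatorname{tr}P-\operatorname{tr}S$.

**Corollary** ([COP, Theorem 4]). *If $\varepsilon$ is a nilpotent parameter of degree $0$ and $X\in M(w)$, then*
$$B(\exp\varepsilon X)=\exp(\operatorname{\Gamma tr}\varepsilon X).$$

*Proof.* Let $s,t$ be variables of degree $0$. Put $c=\operatorname{\Gamma tr}\varepsilon X$ and $\varphi(s)=B(\exp s\varepsilon X)$, a polynomial in $s$. Theorem B over $A[\varepsilon][s,t]$ gives $\varphi(s+t)=\varphi(s)\varphi(t)$.

Modulo $t^2$ we have $\exp(\pm t\varepsilon X)\equiv I\pm t\varepsilon X$, and only the identity permutation contributes to either factor in (4). So $\varphi(t)\equiv1+ct$. Hence $\varphi'=c\varphi$ and $\varphi(0)=1$. Comparing coefficients gives $\varphi(s)=\exp(cs)$. Now put $s=1$. ∎

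## 4. Uniqueness without linearity

This section proves Proposition C. Nothing above depends on it.

**Reduction to a local ring.** Fix a prime ideal $\mathfrak p$ of $A^0$, and localize $A$ at the central set $A^0\setminus\mathfrak p$. By (A1) and (A2), $f(sX)=s^Nf(X)$ for $s\in A^0$. So
$$f(X/s)=f(X)/s^N$$
is a well-defined multiplicative map on the localized matrix ring.

On a diagonal matrix this map is the product of the diagonal entries. It equals $1$ on $I+(\lambda/s)E_{ij}$, which is conjugate to $I+\lambda E_{ij}$ by an invertible diagonal matrix. Thus $f$ and $D$ are both invariant under row and column operations over the localized algebra, whose degree-zero part is a local ring.

Now perform elimination on $X$. If an off-diagonal entry $x_{ij}$ is a unit, adding $(1-x_{jj})x_{ij}^{-1}$ times row $i$ to row $j$ makes the $(j,j)$ entry equal to $1$. Once a diagonal entry is a unit, use it to clear the rest of its row and column, and repeat on the remaining indices.

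The result is a direct sum $\Delta\oplus Z$ along a partition of the indices. Here $\Delta$ is invertible and diagonal, and no entry of $Z$ is a unit. If $Z$ has size zero, then $f(X)=D(X)$ in the localization.

**Proof of 1.** If $X$ is invertible, then $Z$ has an inverse $Z'$. Suppose $Z$ has positive size. The equation $\sum_j z_{ij}z'_{ji}=1$ in a local ring forces some $z_{ij}z'_{ji}$ to be a unit. Its two factors commute by (F2), so $z_{ij}$ is a unit, a contradiction. Therefore $f(X)-D(X)$ vanishes in every localization, and hence is zero.

**Proof of 2.** Take $\mathfrak p$ minimal, so that every non-unit of $A^0_{\mathfrak p}$ is nilpotent. For each entry $z$ of $Z$, the element $z^2$ is such a non-unit. The entries of $Z$ are thus nilpotent and commute up to sign, so $Z^m=0$ for some $m$.

If $Z$ has positive size, $(\Delta\oplus Z)^m$ is diagonal with a zero on its diagonal. Then $f(X)^m=D(X)^m=0$ in the localization. So, whatever the size of $Z$, we have $f(X)-D(X)\in\mathfrak p$. The intersection of the minimal primes is the nilradical, which proves the claim.

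**Proof of 3.** Let $t$ have degree $0$. The matrix $X_t=I+t(X-I)$ is invertible over $A[[t]]$, so $f(X_t)=D(X_t)$ there by part 1. Since $A[t]\to A[[t]]$ is injective, the equality also holds over $A[t]$. Put $t=1$.

**Proof of 4.** Take $n=2$ and
$$A=K[\epsilon,\theta]/(\epsilon^2,\epsilon\theta,\theta^2),\qquad\deg\epsilon=(0,0),\quad\deg\theta=(1,1).$$
For $w=((0,0),(1,1))$, the elements of $M(w)$ are
$$X=\begin{pmatrix}a&b\theta\\c\theta&d\end{pmatrix},\qquad a,d\in K\oplus K\epsilon,\quad b,c\in K,$$
and $D(X)=ad$. Write a bar for reduction modulo $\epsilon$. Define
$$h(X)=\begin{cases}bc\,\epsilon&\text{if }\bar a=\bar d=0,\\0&\text{otherwise,}\end{cases}\qquad f=D+h .$$
Then $f\ne D$, and $f$ satisfies (A2) and (A3). Since $\epsilon^2=0$, property (A1) amounts to
$$h(XX')=h(X)D(X')+D(X)h(X'),\tag{5}$$
where
$$XX'=\begin{pmatrix}aa'&(\bar ab'+b\bar d')\theta\\(c\bar a'+\bar dc')\theta&dd'\end{pmatrix}.$$

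If $\bar a=\bar d=0$, both sides of (5) equal $bc\,\bar a'\bar d'\epsilon$. The case $\bar a'=\bar d'=0$ is symmetric.

In all other cases the right side is zero. The left side can be nonzero only if $\bar a\bar a'=\bar d\bar d'=0$, which now forces $\bar a=\bar d'=0$ or $\bar a'=\bar d=0$. Either condition makes an off-diagonal entry of $XX'$ vanish. So the left side is zero too, and (5) holds. ∎
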